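# Sharp and two-sided resolvent bounds for non-self-adjoint magnetic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellis proved a subelliptic resolvent estimate for $(hD-A)^2+V$, $\operatorname{Re}V\ge0$, in a thin parabolic neighbourhood of the imaginary axis. We improve it in three ways. Under weaker hypotheses than his, we obtain the optimal asymptotic bound in a logarithmically wider region. We prove his original estimate on any open set, uniformly in $A\in L^2_{\rm loc}$ and $0\le\operatorname{Re}V\in L^1_{\rm loc}$. Finally, for any locally bounded $\operatorname{Im}V$, we determine the resolvent norm in the closed left half-plane up to absolute constants, in terms of self-adjoint operators. This gives a diamagnetic inequality for resolvent norms and a criterion for compact resolvent.

## 1. Introduction

Let $D=-i\nabla$, $h>0$ and $V=V_1+iV_2$. We study
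$$P=H+iV_2,\qquad H=(hD-A)^2+V_1,$$
with Dirichlet conditions on a nonempty open set $\Omega\subset\mathbb R^n$. The standing assumptions are
$$A\in L^2_{\rm loc}(\Omega;\mathbb R^n),\qquad 0\le V_1\in L^1_{\rm loc}(\Omega),\qquad V_2\in L^\infty_{\rm loc}(\mathbb R^n;\mathbb R).\tag{1.1}$$
The operator is defined in Section 2. We write $B=dA$ and set $\|(P-z)^{-1}\|=\infty$ on the spectrum.

### 1.1. Known results

Bellis [6], extending his result for $A=0$ [5], takes $\Omega=\mathbb R^n$ and smooth coefficients. He assumes that $V''$ is bounded with all its derivatives, that $A'$ is bounded, and that $A''$ and all its derivatives are $O(\langle x\rangle^{-1})$. He also assumes
$$|V_2|\le T+\kappa\,(V_1+|\nabla V_2|^2)\tag{1.2}$$
for some $T\ge0$, $\kappa>0$. Put $y=|z|-T$. He proves that for each $K>1$ there are $c,C,M>0$ such that, for small $h$,
$$\|(P-z)^{-1}\|\le Ch^{-2/3}y^{-1/3}\quad\text{if }\ |z|\ge KT+Mh,\quad \operatorname{Re}z\le c\,h^{2/3}y^{1/3}.\tag{1.3}$$
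To our knowledge this is the best known result for this class. More is known in narrower settings.

* For symbols elliptic at infinity, Sjöstrand [19], improving [10], reaches depth $O((h\log\frac1h)^{2/3})$ near a *fixed* boundary point of the range of the symbol. That point must not be a limit of the symbol at infinity. His bound has unspecified constants in the prefactor and in the exponent.
* Exact asymptotics in one dimension are due to Bordeaux Montrieux [7] and Arnal–Siegl [3]. The latter also treat radial potentials, without magnetic field.
* For $A=0$, $V_1=0$ on bounded domains, see Coti Zelati–Gallay [9] and Arnaiz–Bony–Michel [2], who allow degenerate critical points of $V_2$.
* Almog–Helffer [1] and Helffer–Nourrigat [14] prove compactness of the resolvent and maximal estimates under conditions on the derivatives of both $B$ and $V$. Tumanov [20] shows that Molchanov's compactness criterion fails for potentials with $\operatorname{Re}V\ge0$, already for $n=1$.

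### 1.2. New results

The complex Airy operator $D^2+ix$ on $L^2(\mathbb R)$ is m-accretive, with compact resolvent and empty spectrum [12, Ch. 14]. Put
$$\mathcal N(\nu)=\|(D^2+ix-\nu)^{-1}\|,\qquad\nu\in\mathbb R.$$
This function is positive and continuous, and m-accretivity gives $|\nu|\mathcal N(\nu)\to1$ as $\nu\to-\infty$. We use the known asymptotics [7, 4]
$$\mathcal N(\nu)=(1+o(1))\sqrt{\pi/2}\;\nu^{-1/4}e^{\frac43\nu^{3/2}},\qquad\nu\to+\infty.\tag{1.4}$$

**Theorem 1 (optimal bound in a wider region).** *Let $\Omega=\mathbb R^n$, let $A,V$ be smooth, and let $V''$ and $B$ be bounded with all their derivatives. Assume (1.2) and put $\omega=(h^2y/\kappa)^{1/3}$. For all $N\ge1$ and $\eta>0$ there is $M>1$ such that*
$$\|(P-z)^{-1}\|\le\frac{1+\eta}{\omega}\,\mathcal N\Big(\frac{\operatorname{Re}z}{\omega}\Big)$$
*whenever $0<h\le1$, $y\ge Mh$ and $\operatorname{Re}z\le N\omega\,(\log(y/h))^{2/3}$.*

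Bellis's hypotheses imply these. In particular, (1.3) holds with *every* $c>0$. For no fixed $\nu$ can $\mathcal N(\nu)$ be replaced by a smaller number (Section 6).

**Theorem 2 (arbitrary $A$, $V_1$ and $\Omega$).** *Assume (1.1). Let $V_2\in C^2(\mathbb R^n)$ satisfy $|V_2''|\le\Theta(1+|\nabla V_2|)^{4/3}$, and let (1.2) hold a.e. in $\Omega$. There are $c,C,M>0$, depending only on $n,\Theta,\kappa$, such that*
$$\|(P-z)^{-1}\|\le Ch^{-2/3}y^{-1/3}\quad\text{if }\ 0<h\le1,\quad y\ge Mh,\quad\operatorname{Re}z\le c\,h^{2/3}y^{1/3}.$$

In this generality $c$ cannot be taken large (Section 6).

The next result assumes only (1.1). Fix $z$ with $\operatorname{Re}z\le0$ and put $W=V_2-\operatorname{Im}z$. For $s>0$ let $\ell_s$ be the unique bounded solution of
$$(-h^2\Delta+iW+s)\,\ell_s=s\quad\text{on }\mathbb R^n,$$
and define
$$U_s=s\,(1-\operatorname{Re}\ell_s).$$
We shall see that $0\le U_s\le2s$. This real potential does not depend on $A$, $V_1$ or $\Omega$. Let $\lambda_k$ denote the $k$-th min–max value of a nonnegative self-adjoint operator, and let
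$$\sigma_k(P-z)=\inf_{\substack{E\subset\operatorname{Dom}P\\ \dim E=k}}\ \max_{u\in E,\ \|u\|=1}\|(P-z)u\|.$$
Then $\sigma_1(P-z)=\|(P-z)^{-1}\|^{-1}$.

**Theorem 3 (two-sided bound).** *Assume (1.1) and $\operatorname{Re}z\le0$. Put $\Lambda_k=|\operatorname{Re}z|+\sup_{s>0}\lambda_k(H+U_s)$. Then, for every $k\ge1$,*
$$\tfrac1{11}\Lambda_k\le\sigma_k(P-z)\le20\,\Lambda_k.$$

**Corollary 4.** *Assume (1.1).*

*(a) Let $P_0$ be the operator with the same $\Omega$ and $V$ but with $A=0$. Then*
$$\|(P-z)^{-1}\|\le220\,\|(P_0-z)^{-1}\|,\qquad\operatorname{Re}z\le0.$$

*(b) $P$ has compact resolvent if and only if $\sup_{s>0}\inf\operatorname{spec}_{\rm ess}(H+U_s)=\infty$, where $U_s$ is defined with $z=0$.*

The classical diamagnetic inequality compares $P$ with $-h^2\Delta+V_1$, so it loses all the subellipticity due to $V_2$. Part (a) keeps it: every non-magnetic resolvent bound on the imaginary axis persists, up to a factor 220, in every magnetic field.

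For potentials of finite type, $U_s$ can be replaced by an explicit function.

**Theorem 5.** *Assume (1.1), $\operatorname{Re}z\le0$, $r\ge1$ and $V_2\in C^{r+1}(\mathbb R^n)$. Put $m_j=(h^j|\nabla^jW|)^{2/(j+2)}$ and $m=m_0+\dots+m_r$. If $m_{r+1}\le\Theta(\varepsilon+m)$ for constants $\varepsilon,\Theta>0$, then*
$$\sigma_k(P-z)+\varepsilon\ \asymp\ \lambda_k(H+m)+|\operatorname{Re}z|+\varepsilon,$$
*with constants depending only on $n,r,\Theta$. Here $H+m$ is the form sum.*

**Sources of the methods.** The function $\ell_s$ is a complex version of the landscape function of Filoche–Mayboroda [11]; see [8, 18] for self-adjoint developments. Bounded multipliers are used in [5, 6, 9]. The iteration in Section 4 is of Kohn type, as in [13, 1]. Section 5 combines exponential weights, as in [10, 19], with multiple commutators, as in [16]. Riccati equations were used to optimize weights in a different problem in [15].

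## 2. The operator

Dividing by $h^2$ replaces $(A,V,z)$ by $(A/h,V/h^2,z/h^2)$ and $h$ by $1$. Theorems 3 and 5 are invariant under this change, with $s,\varepsilon$ replaced by $s/h^2,\varepsilon/h^2$. We may also absorb $-\operatorname{Re}z$ into $V_1$. In this section and in the proofs of those two theorems we therefore take $h=1$, $z=0$ and $P=H+iW$.

Let $\nabla_A=\nabla-iA$ and
$$q(u,v)=\int_\Omega\big(\nabla_Au\cdot\overline{\nabla_Av}+V_1u\bar v\big),\qquad q(u)=q(u,u).$$
The form domain $\mathcal Q$ of $H$ is the closure of $C_c^\infty(\Omega)$ in the norm $\|u\|_1=(q(u)+\|u\|^2)^{1/2}$. It is stable under multiplication by bounded Lipschitz functions. Let $\mathcal Q_c$ consist of its elements with bounded support. Fix $\chi\in C_c^\infty(\mathbb R^n;[0,1])$ equal to $1$ near $0$, and put $\chi_R=\chi(\cdot/R)$. Then $\chi_Ru\to u$ in $\mathcal Q$ as $R\to\infty$.

We say that $u\in\operatorname{Dom}P$ and $Pu=f\in L^2$ if $u\in\mathcal Q$ and
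$$q(u,v)+i\int Wu\bar v=(f,v)\qquad\text{for all }v\in\mathcal Q_c$$
(compare [17]). Testing with $\chi_Ru$ and letting $R\to\infty$ gives
$$\operatorname{Re}(Pu,u)=q(u).\tag{2.1}$$
For real, compactly supported Lipschitz $\phi$, testing with $\phi u$ gives
$$\operatorname{Im}(Pu,\phi u)=\int W\phi|u|^2+\int\nabla\phi\cdot\operatorname{Im}(\bar u\nabla_Au).\tag{2.2}$$

For $s>0$ the operator $P+s$ is onto. Indeed, the problems with $W$ replaced by $W1_{|x|\le j}$ are solvable by Lax–Milgram. Their solutions are bounded in $\mathcal Q$, and any weak limit solves the original problem. Hence $P$ is m-accretive, and so is $P_-=H-iW$.

For $u\in\operatorname{Dom}P$ and $v\in\operatorname{Dom}P_-$,
$$(Pu,\chi_Rv)-(\chi_Ru,P_-v)=q(u,\chi_Rv)-q(\chi_Ru,v)\to0.$$
Thus $P_-\subset P^*$, and $P_-=P^*$ by maximality. If $0$ is in the spectrum of $P$, it is a boundary point of the spectrum and hence an approximate eigenvalue. This justifies $\sigma_1(P)=\|P^{-1}\|^{-1}$.

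For smooth coefficients on $\mathbb R^n$, $C_c^\infty$ is a core for $P$. Indeed, $\chi_Ru\to u$ in graph norm, and $\chi_Ru$ lies in the Sobolev space $H^2$ and can be mollified. The same holds for $P^*$. So $P$ is then the maximal realization used in [6].

## 3. Proof of Theorem 3 and Corollary 4

Fix $s>0$. Write $\ell=\ell_s=\alpha+i\beta$, $U=U_s$ and $q_s(u)=q(u)+\int U|u|^2$. The equation $\Delta\ell=(iW+s)\ell-s$ gives
$$U=-W\beta-\Delta\alpha,\tag{3.1}$$
$$|\nabla\ell|^2=s(\alpha-|\ell|^2)+\tfrac12\Delta|\ell|^2.\tag{3.2}$$

**Step 1: existence and uniqueness of $\ell$.** Solve the equation on a ball with zero boundary values. The solution is $C^1$ up to the boundary. By (3.2), its squared modulus is subharmonic on the open set where it exceeds $1$. The maximum principle shows that this set is empty.

Letting the radius tend to infinity and using interior estimates, we obtain a solution $\ell\in C^1(\mathbb R^n)$ with second derivatives in every $L^p_{\rm loc}$, $p<\infty$, and with $|\ell|\le1$. The difference $d$ of two bounded solutions satisfies $(2s-\Delta)|d|^2\le0$. Since $(2s-\Delta)^{-1}$ has a positive kernel, $d=0$.

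From $|\ell|\le1$ we get
$$0\le U\le2s,\qquad|1-\ell|^2\le2U/s,\qquad s(\alpha-|\ell|^2)\le s\alpha(1-\alpha)\le\min(U,s/4).\tag{3.3}$$

**Step 2: a Hardy inequality.** For $u\in C_c^\infty(\Omega)$ put $G(u)=\|u\nabla\ell\|$. Multiply (3.2) by $|u|^2$ and integrate by parts, using $\nabla|u|^2=2\operatorname{Re}(\bar u\nabla_Au)$. This gives
$$G(u)^2\le\int\min(U,s/4)|u|^2+2G(u)q(u)^{1/2},$$
and hence
$$G(u)\le q(u)^{1/2}+\Big(q(u)+\int\min(U,s/4)|u|^2\Big)^{1/2}.\tag{3.4}$$
By density this holds on $\mathcal Q$. In particular, $G\le q^{1/2}+q_s^{1/2}$.

**Step 3: the lower bound.** For $u\in\mathcal Q$, integrate (3.1) against $\chi_R|u|^2$:
$$\int\chi_RU|u|^2=-\int\chi_RW\beta|u|^2+2\int\chi_R\nabla\alpha\cdot\operatorname{Re}(\bar u\nabla_Au)+O(R^{-1}).\tag{3.5}$$
The error is the term containing $\nabla\chi_R$, which is controlled because $G(u)<\infty$.

Let $u\in\operatorname{Dom}P$ and $p=\|Pu\|\|u\|$, so that $q(u)\le p$. Insert (2.2) with $\phi=\chi_R\beta$ and let $R\to\infty$:
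$$\begin{aligned}\int U|u|^2&=-\operatorname{Im}(Pu,\beta u)+\int\big[\nabla\beta\cdot\operatorname{Im}(\bar u\nabla_Au)+2\nabla\alpha\cdot\operatorname{Re}(\bar u\nabla_Au)\big]\\&\le p+2G(u)q(u)^{1/2}.\end{aligned}$$
By (3.4), $q_s(u)\le4p+2p^{1/2}q_s(u)^{1/2}$. Therefore
$$q_s(u)\le(1+\sqrt5)^2p\le11\,\|Pu\|\|u\|.$$
The min–max principle gives $\lambda_k(H+U_s)\le11\,\sigma_k(P)$ for every $s$.

We record another consequence of (3.5). If $u\in\mathcal Q$ and $p'=q(u)+\int|W||u|^2$ is finite, then (3.4) and (3.5) give $q_s(u)\le3p'+2(p'q_s(u))^{1/2}$. Thus
$$q_s(u)\le9\Big(q(u)+\int|W||u|^2\Big).\tag{3.6}$$

**Step 4: the upper bound.** We claim that
$$\|v-s(P+s)^{-1}v\|^2\le\frac5s\,q_s(v),\qquad v\in\mathcal Q.\tag{3.7}$$
It suffices to take $v\in C_c^\infty(\Omega)$. Put $u=s(P+s)^{-1}v$. Let $\|f\|=1$ and $w=(P^*+s)^{-1}f$. Then $q(w)+s\|w\|^2\le\|w\|$, so
$$\|w\|\le1/s,\qquad q(w)\le1/(4s).$$
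We have $(u,f)=s(v,w)$. Since $\ell v\in\mathcal Q_c$ and $(iW+s)\ell=\Delta\ell+s$, we also have
$$(\ell v,f)=q(\ell v,w)+\int(\Delta\ell+s)v\bar w.$$
Subtract, and integrate by parts using $\nabla(v\bar w)=\bar w\nabla_Av+v\overline{\nabla_Aw}$. The terms containing $v\nabla\ell\cdot\overline{\nabla_Aw}$ cancel, leaving
$$(\ell v-u,f)=\int\ell\,\big(\nabla_Av\cdot\overline{\nabla_Aw}+V_1v\bar w\big)-\int\bar w\,\nabla\ell\cdot\nabla_Av.$$
By (3.4), the modulus of the right side is at most
$$q(v)^{1/2}\big(q(w)^{1/2}+G(w)\big)\le(1+2^{-1/2})\,(q(v)/s)^{1/2}.$$
This bounds $\|\ell v-u\|$. By (3.3), $\|v-\ell v\|^2\le\frac2s\int U|v|^2$. Since $(1+2^{-1/2})^2+2<5$, the Cauchy–Schwarz inequality proves (3.7).

Now take $s>20\Lambda_k$. There is a $k$-dimensional subspace of $\mathcal Q$ on which $q_s(v)\le\frac s{20}\|v\|^2$. For $v$ in this subspace, (3.7) gives $\|v-u\|\le\frac12\|v\|\le\|u\|$. Hence
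$$\|Pu\|=s\|v-u\|\le s\|u\|.$$
The map $v\mapsto u$ is injective, so $\sigma_k(P)\le s$. This proves Theorem 3. ∎

**Proof of Corollary 4.** The pointwise inequality $|\nabla|u||\le|\nabla_Au|$ shows that $\lambda_1(H+U_s)$ is at least its value for $A=0$. Applying Theorem 3 to both operators gives (a).

The resolvent of $P$ is compact exactly when $\operatorname{Dom}P$ embeds compactly in $L^2$, that is, when $\sigma_k(P)\to\infty$. Since $\sup_k\lambda_k=\inf\operatorname{spec}_{\rm ess}$, exchanging the suprema over $k$ and $s$ gives (b). ∎

## 4. Proofs of Theorems 5 and 2

**Proof of Theorem 5.** Since $m\ge|W|$, Theorem 3 and (3.6) give $\sigma_k(P)\le180\,\lambda_k(H+m)$. For the converse, by (2.1) and min–max, it suffices to prove
$$\int m|u|^2\le Cp,\qquad p:=\|Pu\|\|u\|+\varepsilon\|u\|^2,\qquad0\ne u\in\operatorname{Dom}P.\tag{4.1}$$

Let $\rho=\max(\varepsilon,m_0,\dots,m_r)^{1/2}$. This function is locally Lipschitz, and
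$$|W|\le\rho^2,\qquad|\nabla^jW|\le C\rho^{j+2}\quad(j\le r+1).$$
Almost everywhere on $\{\rho^2=m_j\}$ we have $|\nabla\rho|\le\rho^{-j-1}|\nabla^{j+1}W|$. Hence $|\nabla\rho|\le C\rho^2$ a.e.

Take $R$ so large that $|\nabla\chi_R|\le\varepsilon^{1/2}$, and put $v=\chi_Ru$. Then $\|\nabla_Av\|^2\le2p$. Define
$$S=p+\|\rho v\|^2,\qquad I_j=\int\rho^{-2j-2}|\nabla^jW|^2|v|^2.$$
By the definition of $\rho$,
$$S\le2p+I_0+\dots+I_r.\tag{4.2}$$
The function $\phi=\chi_R^2W\rho^{-2}$ satisfies $|\phi|\le1$ and $|\nabla\phi|\le C\chi_R\rho$. So (2.2) gives $I_0\le C(pS)^{1/2}$.

For $j<r$, integrate by parts, summing over the components $\partial_\gamma W$ of $\nabla^jW$:
$$I_{j+1}=-\sum_\gamma\int\partial_\gamma W\,\operatorname{div}\big(\rho^{-2j-4}|v|^2\,\nabla\partial_\gamma W\big).$$
The divergence is bounded by $C\rho^{-j-1}|v|(\rho|v|+|\nabla_Av|)$. Thus $I_{j+1}\le C(I_jS)^{1/2}$, and by induction $I_j/S\le C(p/S)^{2^{-j-1}}$.

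Now (4.2) gives $1\le C(p/S)^{2^{-r-1}}$, so $S\le Cp$. Letting $R\to\infty$ proves (4.1). ∎

**Proof of Theorem 2.** For $h\le1$,
$$m_2\le\Theta^{1/2}h(1+|\nabla V_2|)^{2/3}\le\Theta^{1/2}(h+m_1).$$
So Theorem 5 applies with $r=1$ and $\varepsilon=h$.

First let $\operatorname{Re}z\le0$, and put $a(x)=|\operatorname{Re}z|+V_1+m$. By (1.2), a.e. in $\Omega$,
$$y\le|\operatorname{Re}z|+|W|+\kappa V_1+\kappa|\nabla V_2|^2\le(1+\kappa)a+\kappa h^{-2}a^3.$$
For $y\ge h$ this implies $a\ge c_1h^{2/3}y^{1/3}$. Theorem 5 then gives
$$\sigma_1(P-z)+h\ge c_2h^{2/3}y^{1/3}.$$
Since $h\le M^{-1/3}h^{2/3}y^{1/3}$, the estimate follows for large $M$.

If $0<\operatorname{Re}z\le c\,h^{2/3}y^{1/3}$ with $c\le\frac12$, then $|\operatorname{Im}z|-T\ge y/2$. After doubling $M$, we can apply the first case at $i\operatorname{Im}z$. For small $c$, a Neumann series finishes the proof. ∎

## 5. Proof of Theorem 1

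### 5.1. Reduction to the Airy scale

**Proposition 6.** *Fix $n$, $N$ and constants $C_\gamma$. Let $h=1$ and $\Omega=\mathbb R^n$. Suppose that $A,V$ are smooth, $V_1\ge0$, and*
$$|\partial^\gamma V''|\le C_\gamma\delta^{4+|\gamma|},\qquad|\partial^\gamma B|\le C_\gamma\delta^{2+|\gamma|}\qquad\text{for all }\gamma,\tag{5.1}$$
$$|\nabla V_2|\ge1\quad\text{on }\{|V|\le1/\delta\}.\tag{5.2}$$
*Put $L=\log(1/\delta)$ and $\epsilon=1/L$. If $\delta$ is small enough, depending only on the fixed data, then*
$$\|(P-\nu)^{-1}\|\le\mathcal N(\nu+3\epsilon)\qquad\text{for real }\nu\text{ with }|\nu|\le NL^{2/3}.$$

**Deduction of Theorem 1.** Substitute $x\to\sqrt h\,x$ and divide by $h$. This replaces $(h,z,T)$ by $(1,z/h,T/h)$. It preserves $\kappa$ and, since $h\le1$, the bounds on $V''$, $B$ and their derivatives. So we may assume that $h=1$ and $y$ is large.

Choose $N_0$ such that $(1+\eta)|\nu|\mathcal N(\nu)\ge1$ for $\nu\le-N_0$. If $\operatorname{Re}z\le-N_0\omega$, the theorem follows from accretivity.

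Otherwise $|\operatorname{Re}z|\le\sqrt y$. Put $\lambda=\operatorname{Im}z$. Wherever $|V-i\lambda|\le\sqrt{y/\kappa}$, (1.2) gives $\kappa|\nabla V_2|^2\ge y-C\sqrt y$, and therefore
$$|\nabla V_2|\ge g:=\sqrt{y/\kappa}-C'.$$
Here $C,C'$ depend only on $\kappa$.

Let $\delta=g^{-1/3}$. Then $\delta^2(P-i\lambda)$ is unitarily equivalent to the operator with potentials $\delta A(\delta x)$ and $\delta^2(V(\delta x)-i\lambda)$. These satisfy (5.1) and (5.2). Moreover $L\sim\frac16\log y$ and $\delta^2\omega=1+O(y^{-1/2})$. Proposition 6, with $4N$ in place of $N$, gives
$$\|(P-z)^{-1}\|\le\delta^2\,\mathcal N\big(\operatorname{Re}z/\omega+O(1/\log y)\big).$$
By continuity and (1.4), $\mathcal N(\nu+O(1/\log y))/\mathcal N(\nu)\to1$ uniformly for $-N_0\le\nu\le N(\log y)^{2/3}$. Theorem 1 follows. ∎

It remains to prove Proposition 6. From now on, constants depend only on its fixed data and on the orders of differentiation, and $\delta$ is small. Put
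$$a=\nu+3\epsilon,\qquad\mu=1/\mathcal N(a),\qquad\tau=\sqrt\epsilon.$$

### 5.2. An optimal weight

**Lemma 7.** *There is an entire function $F$, real on $\mathbb R$ and rapidly decreasing in horizontal strips, such that on $\mathbb R$*
$$F'+\xi^2-\nu\ge\mu\cosh2F+\epsilon,\qquad\mu e^{2|F|}\le CL^4,\tag{5.3}$$
*and, for $|\theta|\le\tau$,*
$$|F(\xi+i\theta)|\le CL,\qquad\int_{\mathbb R}|F(\xi+i\theta)|\,d\xi\le CL^3.\tag{5.4}$$

*Proof.* The Fourier transform turns $D^2+ix-a$ into $\mathcal T=\xi^2-a-\partial_\xi$. Its inverse
$$(\mathcal T^{-1}f)(\xi)=\int_\xi^\infty\exp\Big(-\int_\xi^\zeta(t^2-a)\,dt\Big)f(\zeta)\,d\zeta$$
is compact and has a nonnegative kernel. Its norm $1/\mu$ is therefore attained at a nonzero $v\ge0$. With $u=\mu\mathcal T^{-1}v$ we have
$$\mathcal Tu=\mu v,\qquad\mathcal T^*v=\mu u.$$
Both functions are smooth. The kernel shows successively that $u>0$ near $-\infty$, that $v>0$ everywhere, and that $u>0$ everywhere. Hence $\Phi=\frac12\log(v/u)$ is a global solution of
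$$\Phi'+\xi^2-a=\mu\cosh2\Phi.\tag{5.5}$$

Fix $\xi_0$ and put $\Gamma=1+|a|+(|\xi_0|+1)^2$. On $[\xi_0,\xi_0+1]$ the function $Y=\mu e^{2\Phi}$ satisfies $Y'\ge Y^2-2\Gamma Y$. If $Y(\xi_0)>4\Gamma$, then $Y'\ge Y^2/2$ and $Y$ blows up in this interval, which is impossible. The same argument, run backwards, applies to $\mu e^{-2\Phi}$. Thus
$$\mu e^{2|\Phi(\xi)|}\le4\big(1+|a|+(|\xi|+1)^2\big).\tag{5.6}$$
In particular, $\mu\le CL$. By (1.4), $\log(1/\mu)\le CL$, so $|\Phi(\xi)|\le CL+\log(2+|\xi|)$.

Put $R=(|a|+\mu)^{1/2}$ and
$$F_0=\operatorname{sgn}(\Phi)\,\big(|\Phi|-\epsilon(|\xi|-R)_+\big)_+.$$
This function is Lipschitz and supported in $|\xi|\le CL^2$. It satisfies $|F_0|\le CL$ and, by (5.6), $\mu e^{2|F_0|}\le CL^4$. Moreover,
$$F_0'+\xi^2-a+\epsilon\ge\mu\cosh2F_0\quad\text{a.e.}\tag{5.7}$$
Indeed, where $|\xi|<R$ or $F_0\neq0$, this follows from (5.5), since $F_0'\ge\Phi'-\epsilon$ and $|F_0|\le|\Phi|$ there. On the remaining set, $F_0=F_0'=0$ a.e. and $\xi^2-a\ge\mu$.

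Let $F=F_0*G_\epsilon$, where $G_\epsilon$ is the centred Gaussian density of variance $\epsilon$. Convolve (5.7) with $G_\epsilon$, and use $\xi^2*G_\epsilon=\xi^2+\epsilon$ and Jensen's inequality. This gives the first inequality in (5.3). The second follows from $\sup_{\mathbb R}|F|\le\sup|F_0|$. Finally, $|G_\epsilon(\xi+i\theta)|\le2G_\epsilon(\xi)$ for $|\theta|\le\tau$, which gives (5.4). ∎

### 5.3. The conjugate operator

We construct a self-adjoint operator $\Xi$ that plays the role of $\xi$. Take a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. Define
$$b=\psi\Big(\frac{1-|\nabla V_2|}{\delta}\Big),\qquad X=b\,\frac{\nabla V_2}{|\nabla V_2|^2},\qquad Z=X\cdot\nabla_A+\tfrac12\operatorname{div}X,$$
with $X=0$ where $b=0$. Then $X\cdot\nabla V_2=b$, $|X|\le1+\delta$, and $Z$ is formally skew-adjoint.

Let $\mathcal S$ be the class of functions $c$ with $\partial^\gamma c=O(\delta^{|\gamma|})$ for every $\gamma$. As functions of $\nabla V_2$, both $b$ and $X$ have $j$-th derivatives $O(\delta^{-j})$. Also $\partial^\gamma\nabla V_2=O(\delta^{3+|\gamma|})$ for $\gamma\ne0$. By the chain rule, $b$ and the components of $X$ lie in $\mathcal S$.

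Let $\vartheta_t$ be the flow of $X$. The formula
$$S_tu(x)=u(\vartheta_tx)\exp\int_0^t\big(\tfrac12\operatorname{div}X-iX\cdot A\big)(\vartheta_sx)\,ds$$
defines a unitary group $S_t=e^{it\Xi}$. It preserves $C_c^\infty$ and moves supports by at most $2|t|$. On $C_c^\infty$ we have $i\Xi=Z$. Consequently $\mathcal Q\subset\operatorname{Dom}\Xi$ and
$$\|\Xi w\|\le(1+\delta)q(w)^{1/2}+C\delta\|w\|.\tag{5.8}$$

Write $\|\cdot\|_{-1}$ for the norm of the antidual $\mathcal Q^*$, and $\operatorname{ad}=[Z,\cdot\,]$. We claim that
$$\|\operatorname{ad}^jH\|_{\mathcal Q\to\mathcal Q^*}\le C_j\delta^j.\tag{5.9}$$
Let $\mathcal M$ be the class of operators $c_0+\sum_kc_k\nabla_{A,k}$ with coefficients in $\mathcal S$. We have $[Z,c]=X\cdot\nabla c$ and
$$[Z,\nabla_{A,j}]=-(\partial_jX)\cdot\nabla_A-i\sum_kX_k(\partial_kA_j-\partial_jA_k)-\tfrac12\partial_j\operatorname{div}X.$$
So $\operatorname{ad}\mathcal M\subset\delta\mathcal M$. Since $\operatorname{ad}$ commutes with formal adjoints, $\operatorname{ad}^j(\nabla_A^*\nabla_A)$ is $\delta^j$ times a finite sum of products $M_1^*M_2$ with $M_1,M_2\in\mathcal M$.

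Since $V_1\ge0$, we have $|\nabla V_1|^2\le2\|V_1''\|_\infty V_1$. With (5.1), this gives $|\partial^\gamma V_1|\le C\delta^{|\gamma|}(1+V_1)$. Hence $|\operatorname{ad}^jV_1|\le C_j\delta^j(1+V_1)$, and (5.9) follows.

Put $P_j=\operatorname{ad}^jP$. As $\operatorname{ad}V_2=b\in\mathcal S$, we obtain, as maps $\mathcal Q\to\mathcal Q^*$,
$$P_1=ib+O(\delta),\qquad P_j=O(\delta^{j-1})\quad(j\ge2).\tag{5.10}$$
For $u\in C_c^\infty$ we have $\frac d{dt}\|S_tu\|_1^2=-((\operatorname{ad}H)S_tu,S_tu)$. Gronwall's lemma and duality give
$$\|S_t\|_{\mathcal Q\to\mathcal Q},\ \|S_t\|_{\mathcal Q^*\to\mathcal Q^*}\le e^{C\delta|t|}\le e^{\tau|t|/2}.\tag{5.11}$$

**Lemma 8.** *Let $u\in C_c^\infty$ and $w=e^{F(\Xi)}u$. Then $w\in\mathcal Q$, $V_2w\in L^2$, and*
$$(P-\nu)w+bF'(\Xi)w=e^{F(\Xi)}(P-\nu)u+\mathcal E,\qquad\|\mathcal E\|_{-1}\le\delta L^C\|w\|_1.\tag{5.12}$$

*Proof.* Normalize the Fourier transform by $\varphi(\xi)=\int\hat\varphi(t)e^{it\xi}dt$. Suppose that $\varphi$ is entire, rapidly decreasing in horizontal strips, and has $L^1$ norm at most $M_\varphi$ on the lines $\operatorname{Im}\xi=\pm\tau$. A contour shift gives $|\hat\varphi(t)|\le M_\varphi e^{-\tau|t|}$. By (5.11),
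$$\|\varphi^{(j)}(\Xi)\|_{\mathcal Q\to\mathcal Q}\le\int|t|^j|\hat\varphi(t)|e^{\tau|t|/2}dt\le C_jM_\varphi\tau^{-j-1}.\tag{5.13}$$

Put $f=e^F$. By (5.4), we may take $M_F=CL^3$. For $\varphi=f^{\pm1}-1$ we may take $M_\varphi=\delta^{-K}$, with a fixed integer $K$. For $j\ge1$, $f^{(j)}/f$ is a polynomial in $F',\dots,F^{(j)}$. Therefore $w\in\mathcal Q$ and
$$\|f^{(j)}(\Xi)u\|_1\le L^{C_j}\|w\|_1,\qquad\|u\|_1\le\delta^{-K}L^C\|w\|_1.\tag{5.14}$$

Now let $\varphi=f-1$, so that $w=u+\int\hat\varphi(t)S_tu\,dt$. Since $V_2$ grows at most quadratically, $\|V_2S_tu\|$ grows at most quadratically in $t$. Hence $V_2w\in L^2$.

Apply Taylor's formula to $s\mapsto S_sPS_{t-s}u$, with $J=2K+2$:
$$S_tPu=\sum_{j<J}\frac{t^j}{j!}P_jS_tu+\int_0^t\frac{(t-s)^{J-1}}{(J-1)!}S_sP_JS_{t-s}u\,ds.$$
By (5.10) and (5.11), the last term has $\mathcal Q^*$ norm at most $C\delta^{J-1}|t|^Je^{\tau|t|/2}\|u\|_1$. Integrate against $\hat\varphi(t)$ and add $Pu$:
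$$f(\Xi)Pu=Pw+\sum_{1\le j<J}\frac{(-i)^j}{j!}P_jf^{(j)}(\Xi)u+\mathcal R.$$
By (5.13) and (5.14),
$$\|\mathcal R\|_{-1}\le\delta^{J-1-2K}L^C\|w\|_1=\delta L^C\|w\|_1.$$
By (5.10) and (5.14), the sum equals $bf'(\Xi)u=bF'(\Xi)w$ up to an error of the same size. ∎

### 5.4. Proof of Proposition 6

Suppose that some $u\in C_c^\infty$ satisfies $\|(P-\nu)u\|<\mu\|u\|$. Put
$$w=e^{F(\Xi)}u,\qquad v=e^{F(\Xi)}(P-\nu)u,$$
and normalize $\|w\|=1$. The second inequality in (5.3) gives $\|v\|\le CL^4$. Also
$$\operatorname{Re}(v,w)\le\mu\,\|e^{-F(\Xi)}w\|\,\|e^{F(\Xi)}w\|\le\mu\,(\cosh(2F(\Xi))w,w).\tag{5.15}$$

Pair (5.12) with $w$ and take real parts:
$$q(w)-\nu+\operatorname{Re}(bF'(\Xi)w,w)=\operatorname{Re}(v,w)+O(\delta L^C\|w\|_1^2).\tag{5.16}$$
The integral in (5.13) shows that $\sup_{\mathbb R}|F'|\le L^C$. Hence (5.16) gives $\|w\|_1\le L^C$.

Next we show that $b$ can be replaced by $1$. Let
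$$\phi=V_2\,(1+V_2^2+|\nabla V_2|^2)^{-1/2}.$$
Then $|\phi|\le1$, and $|\nabla\phi|\le C$ because $V_2''$ is bounded. Pair (5.12) with $\phi w$ and take imaginary parts, as in (2.2). The preceding bounds give
$$\int V_2\phi\,|w|^2\le L^C.$$
Where $b\ne1$ we have $|\nabla V_2|<1$. At such points $|V_2|\le V_2\phi+2$ and, by (5.2), $V_1+|V_2|>1/\delta$. Since $V_2\phi\ge0$ everywhere,
$$\|(1-b)w\|^2\le\delta\int(V_1+V_2\phi+2)|w|^2\le\delta L^C.$$

By (5.8), $q(w)\ge\|\Xi w\|^2-\delta L^C$. Inserting these bounds in (5.16), and using (5.3) with the spectral theorem for $\Xi$, we obtain
$$\begin{aligned}\operatorname{Re}(v,w)&\ge\|\Xi w\|^2-\nu+(F'(\Xi)w,w)-\delta^{1/2}L^C\\&\ge\mu\,(\cosh(2F(\Xi))w,w)+L^{-1}-\delta^{1/2}L^C.\end{aligned}$$
For small $\delta$ this contradicts (5.15).

Since $C_c^\infty$ is a core, we have proved
$$\|u\|\le\mathcal N(\nu+3\epsilon)\,\|(P-\nu)u\|,\qquad u\in\operatorname{Dom}P,\quad|\nu|\le NL^{2/3}.$$
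The resolvent set of $P$ meets this interval in a relatively open set containing the negative $\nu$. By the uniform bound, that set is also closed. It is therefore the whole interval. This proves Proposition 6 and Theorem 1. ∎

## 6. Sharpness

**The bound in Theorem 1.** The operator $P=h^2D^2+ix^2$ on $\mathbb R$ satisfies (1.2) with $T=0$ and $\kappa=\frac14$. Fix $\nu\in\mathbb R$. For $\lambda>0$ put $\omega_0=(4h^2\lambda)^{1/3}$ and $z=i\lambda+\nu\omega_0$. The substitution $x=\sqrt\lambda+h\omega_0^{-1/2}t$ turns $\omega_0^{-1}(P-z)$ into
$$D_t^2+it-\nu+i(h/\omega_0)^2t^2.$$
As $\lambda/h\to\infty$, we have $h/\omega_0\to0$ and $\omega/\omega_0\to1$. Testing on $C_c^\infty$, which is a core for the Airy operator, gives
$$\liminf\ \omega\,\|(P-z)^{-1}\|\ge\mathcal N(\nu).$$
So Theorem 1 is asymptotically attained for every $\nu$, in agreement with the one-dimensional results of [7, 3].

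**The region in Theorem 2.** Take $n=1$, $A=0$ and $V=a(x-1)^2+ix^2$ with $a=h^{-2/3}$. The hypotheses of Theorem 2 hold with $T=0$, $\kappa=\frac14$ and $\Theta=2$. Completing the square gives a Gaussian eigenfunction with eigenvalue
$$h\sqrt{a+i}+\frac{ia}{a+i}=i+2h^{2/3}+O(h^{4/3}).$$
Thus, for these $\kappa$ and $\Theta$, Theorem 2 fails for every $c>2$. The wider region of Theorem 1 cannot hold uniformly over all $V_1\ge0$.

## References

1. Y. Almog, B. Helffer, *On the spectrum of non-selfadjoint Schrödinger operators with compact resolvent*, Comm. Partial Differential Equations 40 (2015).
2. V. Arnaiz, J.-F. Bony, L. Michel, *Semiclassical Schrödinger operators with purely imaginary potential*, arXiv:2607.07301.
3. A. Arnal, P. Siegl, *Resolvent estimates for one-dimensional Schrödinger operators with complex potentials*, arXiv:2203.15938.
4. A. Arnal, P. Siegl, *Generalised Airy operators*, arXiv:2208.14389.
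5. B. Bellis, *Subelliptic resolvent estimates for non-self-adjoint semiclassical Schrödinger operators*, arXiv:1609.00436.
6. B. Bellis, *Resolvent estimates for non-self-adjoint magnetic Schrödinger operators*, arXiv:1805.01932.
7. W. Bordeaux Montrieux, *Estimation de résolvante et construction de quasimode près du bord du pseudospectre*, arXiv:1301.3102.
8. S. Bachmann, R. Froese, S. Schraven, *Counting eigenvalues of Schrödinger operators using the landscape function*, arXiv:2306.03936.
9. M. Coti Zelati, T. Gallay, *Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows*, J. London Math. Soc. 108 (2023).
10. N. Dencker, J. Sjöstrand, M. Zworski, *Pseudospectra of semiclassical (pseudo-)differential operators*, Comm. Pure Appl. Math. 57 (2004).
11. M. Filoche, S. Mayboroda, *Universal mechanism for Anderson and weak localization*, Proc. Natl. Acad. Sci. USA 109 (2012).
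12. B. Helffer, *Spectral Theory and its Applications*, Cambridge University Press, 2013.
13. B. Helffer, A. Mohamed, *Caractérisation du spectre essentiel de l'opérateur de Schrödinger avec un champ magnétique*, Ann. Inst. Fourier 38 (1988).
14. B. Helffer, J. Nourrigat, *On the domain of a magnetic Schrödinger operator with complex electric potential*, arXiv:1709.08542.
15. B. Helffer, J. Sjöstrand, *Improving semigroup bounds with resolvent estimates*, Integral Equations Operator Theory 93 (2021).
16. A. Jensen, E. Mourre, P. Perry, *Multiple commutator estimates and resolvent smoothness in quantum scattering theory*, Ann. Inst. H. Poincaré Phys. Théor. 41 (1984).
17. T. Kato, *On some Schrödinger operators with a singular complex potential*, Ann. Scuola Norm. Sup. Pisa 5 (1978).
18. B. Poggi, *Applications of the landscape function for Schrödinger operators with singular potentials and irregular magnetic fields*, arXiv:2107.14103.
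19. J. Sjöstrand, *Resolvent estimates for non-self-adjoint operators via semi-groups*, arXiv:0906.0094.
20. S. N. Tumanov, *On Molchanov's criterion for compactness of the resolvent for a non self-adjoint Sturm–Liouville operator*, arXiv:2402.10577.
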